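# A SHORT PROOF OF THE ESSENTIAL COMMUTANT THEOREM ON STRONGLY PSEUDO-CONVEX DOMAINS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal T$ be the Toeplitz algebra on the Bergman space of a smoothly bounded, strongly pseudo-convex domain. Wang and Xia proved that $\mathcal T$ and $\{T_f:f\in\mathrm{VO}_{\rm bdd}\}+\mathcal K$ are each other's essential commutants, and that the Berezin transform detects compactness in $\mathcal T$. We give a short proof of both theorems that uses no off-diagonal decay of the Bergman kernel. It also shows that the Toeplitz operators with bounded symbols are norm dense in $\mathcal T$.

## 1. Introduction

For a set $\mathcal Z$ of bounded operators on a Hilbert space, the essential commutant $\mathrm{EssCom}(\mathcal Z)$ consists of the bounded operators $A$ such that $[A,T]$ is compact for all $T\in\mathcal Z$. This paper concerns two essential commutants on the Bergman space.

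Throughout, $\Omega=\{r<0\}$ is a bounded, connected, strongly pseudo-convex domain in $\mathbf C^n$. The real function $r$ is $C^\infty$ near $\overline\Omega$. At each point of $\partial\Omega$, its gradient is non-zero and its complex Hessian is positive definite. We write $v$ for volume, $L^2_a(\Omega)$ for the space of analytic functions in $L^2(\Omega)$, and $P$ for the orthogonal projection onto that space. For $f\in L^\infty(\Omega)$, let $M_f$ be multiplication by $f$ and let $T_f=PM_f|_{L^2_a(\Omega)}$. The operators $T_f$ generate a $C^*$-algebra $\mathcal T$, the *Toeplitz algebra*. The compact operators on $L^2_a(\Omega)$ are denoted by $\mathcal K$.

Take a continuous Hermitian metric on $\Omega$ that agrees near $\partial\Omega$ with the complex Hessian of $-\log(-r)$, and let $d_0$ be its distance function. Following [15], we let $\mathrm{VO}_{\rm bdd}$ be the set of bounded continuous functions $f$ on $\Omega$ such that
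$$\sup\{|f(z)-f(w)|:d_0(z,w)\le1\}\to0\quad\text{as }z\to\partial\Omega .$$
Finally, $K_z$ is the reproducing kernel at $z$, $k_z=K_z/\|K_z\|$, and $\tilde A(z)=\langle Ak_z,k_z\rangle$ is the Berezin transform of $A$. The following two theorems are due to Wang and Xia [15].

**Theorem 1.1.** (i) $\mathrm{EssCom}\{T_f:f\in\mathrm{VO}_{\rm bdd}\}=\mathcal T$.

(ii) $\mathrm{EssCom}(\mathcal T)=\{T_f:f\in\mathrm{VO}_{\rm bdd}\}+\mathcal K$.

**Theorem 1.2.** *If $A\in\mathcal T$ and $\tilde A(z)\to0$ as $z\to\partial\Omega$, then $A$ is compact.*

Our proof of Theorem 1.1(i) also gives a statement that is not in [15].

**Theorem 1.3.** *The set $\{T_f:f\in L^\infty(\Omega)\}$ is norm dense in $\mathcal T$.*

On the unit ball, Theorems 1.1 and 1.3 were proved by Xia [16,17,18], and Theorem 1.2 by Suárez [14], after the work of Axler and Zheng [1] on the disc. Proofs of density that use the automorphism group were given in [6] for the ball and in [5] for bounded symmetric domains. Hagger [9] treated the Fock space in two steps: an operator in the essential commutant is a limit of band operators, and such limits lie in the Toeplitz algebra. We follow the same division. The first step has a general form in coarse geometry, due to Špakula and Tikuisis [13].

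The proof in [15] rests on Fefferman's expansion of the Bergman kernel and on refined Forelli-Rudin estimates. Much of it is devoted to two constructions, which we replace as follows.

(1) To localize an operator, [15] builds approximate partitions of unity from coverings of $\partial\Omega$, using surface measure estimates, and then controls the cross terms. We observe that pushing points inward contracts the metric. Slowly varying cutoffs can therefore be pulled back from one fixed family. A single average over unitary operators then localizes the operator.

(2) To put the localized operator in $\mathcal T$, [15] discretizes it into lattice sums and builds these from products of Toeplitz operators. We use the Hahn-Banach theorem instead. The dual statement is an inequality saying that a kernel is controlled near the diagonal by its values on the diagonal. The same inequality gives Theorem 1.2.

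The duality in (2) is a quantitative version of the annihilator arguments behind the density theorems of Engliš [8] and Berger and Coburn [2]. The inequality is proved by normal families and polarization, which are used in [15, Section 11] for Theorem 1.2 alone.

Apart from textbook material, we quote only two classical results: the Donnelly-Fefferman estimate for $\bar\partial$ (Theorem 3.1), and Hörmander's lower bound for $\|K_z\|$ (Theorem 8.1). The latter is needed only for Theorem 1.1(ii).

Section 2 collects elementary facts about the metric, and Section 3 treats commutators. Sections 4 and 5 supply the tools for (1) and (2). Theorems 1.1(i) and 1.3 are proved in Section 6, Theorem 1.2 in Section 7, and Theorem 1.1(ii) in Section 8.

## 2. The metric and its balls

The letters $c,C$ denote positive constants that depend only on $\Omega$, $r$ and any indicated subscripts. Put $\delta=-r$, $\partial r(z)\xi=\sum_j(\partial_jr)(z)\xi_j$, and $\mathcal L_\varphi(z;\xi)=\sum_{i,j}(\partial_i\bar\partial_j\varphi)(z)\xi_i\bar\xi_j$. For $z\in\Omega$ and $\xi\in\mathbf C^n$, define
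$$|\xi|_z^2=\frac{|\xi|^2}{\delta(z)}+\frac{|\partial r(z)\xi|^2}{\delta(z)^2}.$$
Let $d(z,w)$ be the infimum of $\int|\gamma'(t)|_{\gamma(t)}dt$ over piecewise $C^1$ paths $\gamma$ in $\Omega$ from $z$ to $w$. Since
$$\mathcal L_{-\log\delta}(z;\xi)=\frac{\mathcal L_r(z;\xi)}{\delta(z)}+\frac{|\partial r(z)\xi|^2}{\delta(z)^2},\tag{2.1}$$
we have $cd\le d_0\le Cd$. We write $D(z,R)=\{w\in\Omega:d(z,w)<R\}$, which is a connected open set, and $\mathrm{Lip}(f)$ for the Lipschitz constant of $f$ with respect to $d$. We also set
$$d\mu=\delta^{-n-1}dv,\qquad \theta(x)=\min\{1,\max\{0,x\}\}\quad(x\in\mathbf R).$$

**Lemma 2.1.** *There is a constant $C_0$ such that the following hold, with $a=e^{-C_0}$ and $E_z=\{w\in\mathbf C^n:|w-z|_z<a\}$.*

(a) $\delta(w)\le e^{2d(z,w)}\delta(z)$ *and* $|\xi|_w\le e^{C_0d(z,w)}|\xi|_z$.

(b) $E_z\subset D(z,1)$, *and* $|w-z|_z\le Re^{C_0R}$ *for* $w\in D(z,R)$.

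(c) $v(E_z)\ge c\,\delta(z)^{n+1}$ *and* $v(D(z,R))\le C_R\delta(z)^{n+1}$. *Consequently* $\mu(D(z,1))\ge c$ *and* $\mu(D(z,R))\le C_R$.

*Proof.* (a) Along a path $\gamma$ with speed $\sigma=|\gamma'|_\gamma$, we have
$$|(\delta\circ\gamma)'|\le2\sigma\,\delta(\gamma),\qquad |(\partial r(\gamma)\xi)'|\le C|\gamma'||\xi|\le C\sigma\,\delta(\gamma)|\xi|_\gamma .$$
Thus the vector $V=(\delta(\gamma)^{-1/2}\xi,\ \delta(\gamma)^{-1}\partial r(\gamma)\xi)$, whose length is $|\xi|_\gamma$, satisfies $|V'|\le C_0\sigma|V|$. Now integrate the logarithmic derivatives of $\delta\circ\gamma$ and $|V|$.

(b) Let $|\xi|_z<a$ and follow the segment $z+t\xi$, $0\le t\le1$. While it remains in $D(z,1)$, part (a) shows that $\delta\ge e^{-2}\delta(z)$ on it and that its speed is at most $e^{C_0}|\xi|_z<1$. So it reaches neither $\partial\Omega$ nor distance $1$ from $z$. For the second claim, join $z$ to $w$ by a path $\gamma$ of length less than $R$. Then $|w-z|_z\le\int|\gamma'|_z\le e^{C_0R}R$.

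(c) The form $|\cdot|_z^2$ has determinant $\delta(z)^{-n-1}(\delta(z)+|\partial r(z)|^2)$. The last factor is continuous and positive on $\overline\Omega$. Hence (c) follows from (b) and (a). $\square$

By (a), every ball is relatively compact in $\Omega$, and $D(z,R)$ tends uniformly to $\partial\Omega$ as $z$ does. Cutting paths into pieces of length at most $1$ shows that, for either $d$ or $d_0$, the radius $1$ in the definition of vanishing oscillation may be replaced by any larger radius. Therefore the two metrics define the same class $\mathrm{VO}_{\rm bdd}$, and
$$\lim_{z\to\partial\Omega}\ \sup_{w\in D(z,R)}|f(w)-f(z)|=0\qquad(f\in\mathrm{VO}_{\rm bdd},\ R>0).\tag{2.2}$$

For measurable $\varphi\ge0$, Lemma 2.1 and Fubini's theorem give
$$\frac1{v(E_z)}\int_{E_z}\varphi\,dv\le C\int_{D(z,1)}\varphi\,d\mu,\tag{2.3}$$
$$\int_\Omega\int_{D(z,R)}\varphi\,d\mu\,dv(z)=\int_\Omega\varphi(w)\,v(D(w,R))\,d\mu(w)\le C_R\int_\Omega\varphi\,dv.\tag{2.4}$$
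The set $E_z$ is a complex-affine image of a ball, so the mean of an analytic function $h$ over $E_z$ equals $h(z)$. Hence
$$K_z=\frac{P\chi_{E_z}}{v(E_z)},\qquad\|K_z\|^2\le C\delta(z)^{-n-1}.\tag{2.5}$$
The mean value property and (2.3) also give $|h(w)|^2\le C\int_{D(z,R+1)}|h|^2d\mu$ for $w\in D(z,R)$. By (2.4),
$$\int_\Omega\ \sup_{D(z,R)}|h|^2\,dv(z)\le C_R\|h\|^2,\qquad h\in L^2_a(\Omega).\tag{2.6}$$

For a function $F$ on $\Omega\times\Omega$, write
$$\|F\|_{z,R}=\sup\{|F(\zeta,w)|:\zeta,w\in D(z,R)\}.$$
We call $F$ *sesqui-analytic* if it is analytic in the first variable and conjugate analytic in the second. A bounded operator $X$ on $L^2_a(\Omega)$ has the sesqui-analytic kernel $X(z,w)=\langle XK_w,K_z\rangle$. We regard $XP$ as an operator on $L^2(\Omega)$. Then
$$(XPg)(z)=\langle g,X^*K_z\rangle=\int_\Omega X(z,w)g(w)\,dv(w).$$
By (2.5) and Lemma 2.1(a), the kernel satisfies
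$$\|X\|_{z,R}\le C_R\|X\|\,\delta(z)^{-n-1}.\tag{2.7}$$

**Lemma 2.2.** *Let $Y(z,w)$ be a measurable kernel that vanishes for $d(z,w)\ge R$. Suppose that $|Y(z,w)|\le b(z)\delta(z)^{-n-1}$, where $b$ is bounded. Then $\int|Y(z,w)|dv(w)$, $\int|Y(z,w)|dv(z)$ and the norm of the integral operator $Y$ on $L^2(\Omega)$ are all at most $C_R\sup b$. If $b(z)\to0$ as $z\to\partial\Omega$, then $Y$ is compact.*

*Proof.* Lemma 2.1(c) bounds the two integrals, and the Schur test then bounds the norm. For $t>0$, the kernel $\chi_{\{\delta\ge t\}}(z)Y(z,w)$ is bounded, so it defines a Hilbert-Schmidt operator. That operator is within $C_R\sup_{\{\delta<t\}}b$ of $Y$. $\square$

## 3. Oscillation and commutators

We use the Donnelly-Fefferman estimate [7] in the following form; see [3,4].

**Theorem 3.1.** *Let $\lambda$ be a smooth, strictly plurisubharmonic function on a bounded pseudo-convex domain, with $|\partial\lambda(z)\xi|^2\le\mathcal L_\lambda(z;\xi)$ for all $z,\xi$. Let $\alpha=\sum\alpha_jd\bar z_j$ be a $\bar\partial$-closed form with $L^2_{\rm loc}$ coefficients. Suppose that*
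$$\Big|\sum_j\alpha_j(z)\bar\xi_j\Big|^2\le H(z)\mathcal L_\lambda(z;\xi)$$
*for almost every $z$ and all $\xi$, where $H$ is integrable. Then $\bar\partial u=\alpha$ has a solution with $\int|u|^2dv\le C\int H\,dv$, where $C$ is an absolute constant.*

The next proposition is known; see Li [11]. For the use of $\bar\partial$-estimates in this context, see also [19].

**Proposition 3.2.** *If $f\in\mathrm{VO}_{\rm bdd}$, then $[M_f,P]$ is compact.*

*Proof.* We may assume that $f$ is real. Then $[M_f,P]$ is $(1-P)M_fP$ minus its adjoint, so it suffices to show that $(1-P)M_fP$ is compact.

By (2.1), for a large constant $\beta$ the function $\lambda_0=-\log\delta+\beta|z|^2$ satisfies $\mathcal L_{\lambda_0}(z;\xi)\ge c|\xi|_z^2$ on all of $\Omega$. Also $|\partial\lambda_0(z)\xi|\le C|\xi|_z$. Thus Theorem 3.1 applies to a small positive multiple $\lambda$ of $\lambda_0$.

Given $\epsilon>0$, define
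$$g(z)=\inf_{w\in\Omega}\{f(w)+\epsilon d(z,w)\}.$$
Then $g$ is bounded, $g\le f$, and $\mathrm{Lip}(g)\le\epsilon$. The infimum may be restricted to $d(z,w)\le2\|f\|_\infty/\epsilon$. So (2.2) shows that $f-g$ tends to $0$ at $\partial\Omega$. By (2.5), $M_\varphi P$ is Hilbert-Schmidt when $\varphi$ is bounded and compactly supported. Hence $M_{f-g}P$ is compact.

The function $g$ is locally Lipschitz in the Euclidean sense, and $|\sum_j(\bar\partial_jg)(z)\bar\xi_j|\le\epsilon|\xi|_z$ wherever it is differentiable. For $h\in L^2_a(\Omega)$, apply Theorem 3.1 to $\alpha=\bar\partial(gh)=h\bar\partial g$ with $H=C\epsilon^2|h|^2$. The solution $u$ satisfies $gh-u\in L^2_a(\Omega)$, so
$$\|(1-P)(gh)\|\le\|u\|\le C\epsilon\|h\|.$$
Thus $(1-P)M_fP$ is within $C\epsilon$ of a compact operator for every $\epsilon>0$. $\square$

Define two $C^*$-algebras, acting on $L^2_a(\Omega)$ and on $L^2(\Omega)$ respectively:
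$$\mathcal E=\mathrm{EssCom}\{T_f:f\in\mathrm{VO}_{\rm bdd}\},\qquad \mathcal C=\mathrm{EssCom}\{M_f:f\in\mathrm{VO}_{\rm bdd}\}.$$

**Corollary 3.3.** *We have $X\in\mathcal E$ if and only if $XP\in\mathcal C$. The compression of any $W\in\mathcal C$ to $L^2_a(\Omega)$ belongs to $\mathcal E$. In particular, $\mathcal T\subset\mathcal E$.*

*Proof.* By Proposition 3.2, $[XP,M_f]-[X,T_f]P$ is compact for $f\in\mathrm{VO}_{\rm bdd}$. This is the first assertion. The second follows because $P\in\mathcal C$, so that $PWP\in\mathcal C$. For the third, take $W=M_g$ with $g\in L^\infty(\Omega)$. $\square$

Next we pass from compact commutators to small commutators. Versions of this gliding hump argument appear in [9,13,15,18]; compare also [12, Lemma 2.1].

**Lemma 3.4.** *For $Z\in\mathcal C$ and $\epsilon>0$, there is an $\eta>0$ such that $\|[Z,M_f]\|\le\epsilon$ whenever $|f|\le1$ and $\mathrm{Lip}(f)\le\eta$.*

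*Proof.* Otherwise there are $f_k$ with $|f_k|\le1$, $\mathrm{Lip}(f_k)\to0$ and $\|[Z,M_{f_k}]\|>\epsilon$. Fix $o\in\Omega$ and replace $f_k$ by
$$(f_k-f_k(o))\,\theta\big(2-d(\cdot,o)/R_k\big).$$
As $R_k\to\infty$, the new commutator converges strongly to the old one. So its norm still exceeds $\epsilon$ if we choose $R_k\ge k$ large enough.

Now $f_k$ has compact support, $|f_k|\le2$, $f_k(o)=0$ and $\mathrm{Lip}(f_k)\to0$. In particular, $f_k\to0$ uniformly on compact sets. The operators $B_k=[Z,M_{f_k}]$ are compact, and $B_k^*\to0$ strongly. Hence $\|B_k^*Q\|\to0$ for every compact operator $Q$. Passing to a subsequence, we may assume that $\mathrm{Lip}(f_k)\le2^{-k}$ and that, for $j<k$,
$$|f_k|\le2^{-k}\ \text{ on }\operatorname{supp}f_j,\qquad\|B_j^*B_k\|=\|B_k^*B_j\|\le2^{-j-k}.$$
Then $\sum|f_k|\le3$. For every $k$, the function $f=\sum_jf_j$ is a compactly supported continuous function plus a $2^{-k}$-Lipschitz function. Thus $f\in\mathrm{VO}_{\rm bdd}$, and $B=[Z,M_f]$ is compact. Since $B=\sum_jB_j$ in the strong topology,
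$$\epsilon^2<\|B_k^*B_k\|\le\|B_k^*B\|+2^{-k}\to0,$$
a contradiction. $\square$

## 4. Localization by averaging

Large-scale coverings with bounded overlap go back in this subject to Suárez [14]; see also [15,18]. Here we obtain them from a contraction.

**Lemma 4.1.** *For every $\eta>0$, there are $R\ge1$ and countably many functions $\psi_j:\Omega\to[0,1]$ with the following properties.*

(a) *At each point, only finitely many $\psi_j$ are non-zero, and at least one equals $1$.*

(b) *Each set $\{\psi_j\ne0\}$ has $d$-diameter less than $R$.*

(c) $\sum_j|\psi_j(z)-\psi_j(w)|\le\eta\,d(z,w)$ *for all* $z,w\in\Omega$.

*Proof.* Let $\Gamma\subset\Omega$ be a maximal set whose points are at mutual distance at least $2$. For $p\in\Gamma$, put $\varphi_p=\theta(3-d(\cdot,p))$. These functions are $1$-Lipschitz, and by maximality one of them equals $1$ at each point. The balls $D(p,1)$ are disjoint. So $\Gamma$ is countable, and by Lemma 2.1(c) there is a constant $N$ such that at most $N$ of the $\varphi_p$ are non-zero at any point.

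Let $\Phi_t(z)=z-t\nabla r(z)$, where $\nabla r$ is the real gradient. By Taylor's formula, there is a $t_0\in(0,1)$ such that
$$\Phi_t(z)\in\Omega\quad\text{and}\quad\delta(\Phi_t(z))\ge\delta(z)+ct$$
whenever $0<\delta(z)\le t_0$ and $0\le t\le t_0$. Suppose that $0<\delta(z)\le t\le t_0$. At each point $w$ of the segment from $z$ to $\Phi_t(z)$ we have $|\xi|_w\le C|\xi|/\delta(z)$. Therefore
$$d(z,\Phi_t(z))\le Ct/\delta(z).\tag{4.1}$$
The derivative of $\Phi_t$ at $z$ sends $\xi$ to a vector $\xi'=\xi+O(t|\xi|)$, and $\partial r(\Phi_t(z))\xi'=\partial r(z)\xi+O(t|\xi|)$. Consequently
$$|\xi'|^2_{\Phi_t(z)}\le C\Big(\frac{|\xi|^2}{t}+\frac{|\partial r(z)\xi|^2}{t^2}\Big)\le C\,\frac{\delta(z)}t\,|\xi|_z^2.\tag{4.2}$$

Take $L$ with $e^{-L}\le t_0$, and put $\tau=-L^{-1}\log\delta$. Then $\mathrm{Lip}(\tau)\le2/L$. For each integer $k\ge4$, set $t_k=e^{-(k-3)L}$. On the shell $\{|\tau-k|\le2\}$ we have
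$$e^{-5L}\le\delta/t_k\le e^{-L}.\tag{4.3}$$
Our family consists of $\psi_0=\theta(4-\tau)$ and the functions
$$\psi_{k,p}=\theta(2-|\tau-k|)\cdot(\varphi_p\circ\Phi_{t_k}),\qquad k\ge4,\ p\in\Gamma,$$
each extended by zero off its shell.

At most $4N+1$ of these functions are non-zero at any point. If $\tau(z)\le3$, then $\psi_0(z)=1$. Otherwise $|\tau(z)-k|\le1$ for some $k\ge4$, and then $\psi_{k,p}(z)=1$ for some $p$. This proves (a).

The function $\psi_0$ has compact support. If $\psi_{k,p}(z)\ne0$, then $d(z,p)\le Ce^{5L}+3$ by (4.1) and (4.3). This proves (b), with $R$ depending on $L$.

By (4.2) and (4.3), $\Phi_{t_k}$ multiplies the length of a path in the $k$-th shell by at most $Ce^{-L/2}$. Each $\psi_{k,p}$ is continuous and vanishes off its shell. So along any path, each member of the family varies by at most $2/L+Ce^{-L/2}$ times the length. The sum in (c) is therefore at most
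$$2(4N+1)(2/L+Ce^{-L/2})\,d(z,w).$$
Since $N$ and $C$ do not depend on $L$, (c) holds for large $L$. $\square$

Averaging over signs is also used in [13]. Placing the signs in an exponent lets us work with overlapping cutoffs without normalizing them.

**Proposition 4.2.** *Let $X\in\mathcal E$ and $\epsilon>0$. There are $R\ge1$ and a bounded integral operator $Y$ on $L^2(\Omega)$ such that $\|XP-Y\|\le\epsilon$ and*
$$|Y(z,w)|\le|X(z,w)|,\qquad Y(z,w)=0\ \text{ if }d(z,w)\ge R.$$

*Proof.* By Corollary 3.3, Lemma 3.4 applies to $Z=XP$ and provides an $\eta$. Take $R$ and $\{\psi_j\}$ from Lemma 4.1, applied with $\eta/2$. Let $\omega_j$ be independent random signs, equal to $\pm1$ with probability $1/2$ each, and set
$$u=\exp\Big(\frac{\pi i}2\sum_j\omega_j\psi_j\Big).$$
For every choice of signs, $|u|=1$ and $\mathrm{Lip}(u)\le\eta$. Thus
$$\|M_uXPM_{\bar u}-XP\|\le\epsilon.\tag{4.4}$$
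By independence,
$$m(z,w):=\mathbf E\big[u(z)\overline{u(w)}\big]=\prod_j\cos\Big(\frac\pi2\big(\psi_j(z)-\psi_j(w)\big)\Big).$$
If $d(z,w)\ge R$, choose $j$ with $\psi_j(z)=1$. Then $\psi_j(w)=0$, and so $m(z,w)=0$.

Put $Y(z,w)=m(z,w)X(z,w)$. This kernel defines a bounded operator by (2.7) and Lemma 2.2. For compactly supported $g,h\in L^2(\Omega)$, Fubini's theorem gives
$$\langle Yg,h\rangle=\mathbf E\langle M_uXPM_{\bar u}g,h\rangle.$$
Hence (4.4) implies $\|XP-Y\|\le\epsilon$. $\square$

## 5. Kernels near the diagonal

A sesqui-analytic function is determined by its values on the diagonal. We need a version of this fact that is uniform over $\Omega$.

**Lemma 5.1.** *For $R\ge1$ and $\epsilon>0$, there is a constant $C_{R,\epsilon}$ such that*
$$\|F\|_{z,R}\le\epsilon\|F\|_{z,R+1}+C_{R,\epsilon}\int_{D(z,1)}|F(w,w)|\,d\mu(w)$$
*for all $z\in\Omega$ and all sesqui-analytic $F$ on $\Omega\times\Omega$.*

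*Proof.* If not, then after normalizing we obtain $z_j$ and $F_j$ with
$$\|F_j\|_{z_j,R+1}=1,\qquad\|F_j\|_{z_j,R}>\epsilon,\qquad\int_{D(z_j,1)}|F_j(w,w)|\,d\mu(w)\to0.\tag{5.1}$$
Choose complex-affine bijections $\Lambda_j$ of $\mathbf C^n$ with $\Lambda_j0=z_j$ and $|\Lambda_jx-\Lambda_jy|_{z_j}=|x-y|$. Put $U_j=\Lambda_j^{-1}D(z_j,R)$. These sets are connected. By Lemma 2.1(b), they are uniformly bounded and contain the ball $B=\{|x|<a\}$.

Let $b=ae^{-C_0R}$. If $x\in U_j$ and $|y-x|<b$, then Lemma 2.1 gives
$$\Lambda_jy\in E_{\Lambda_jx}\subset D(z_j,R+1).\tag{5.2}$$

Divide $\mathbf C^n$ into congruent cubes of diameter less than $b/3$. Only finitely many cubes meet $\bigcup_jU_j$. Passing to a subsequence, we may assume that all the $U_j$ meet exactly the same cubes. Using Euclidean distance, put
$$U=\{x:\operatorname{dist}(x,U_1)<2b/3\},\qquad Q=\{x:\operatorname{dist}(x,U_1)\le b/3\}.$$
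Then $U$ is open and connected, and $Q$ is a compact subset of $U$ that contains every $U_j$. Every point of $U$ is at distance less than $b$ from each $U_j$. So $\Lambda_jU\subset D(z_j,R+1)$ by (5.2).

The functions $G_j(x,y)=F_j(\Lambda_jx,\Lambda_jy)$ are therefore bounded by $1$ on $U\times U$. By Montel's theorem, a subsequence converges locally uniformly to a sesqui-analytic function $G$. By (5.1), $\sup_{Q\times Q}|G|\ge\epsilon$.

On the other hand, $\Lambda_jB=E_{z_j}$. By (2.3) and (5.1), the mean of $|G_j(x,x)|$ over $B$ tends to $0$. Hence $G(x,x)=0$ on $B$. Near the origin, write $G(x,y)=\sum c_{\alpha\beta}x^\alpha\bar y^\beta$. Applying $\partial^\alpha\bar\partial^\beta$ to $G(x,x)$ at $0$ gives $c_{\alpha\beta}=0$. Since $U\times U$ is connected, $G$ vanishes identically, a contradiction. $\square$

We write $(g\otimes h)x=\langle x,h\rangle g$, and $\|S\|_1$ for the trace norm. A finite-rank operator $S$ on $L^2_a(\Omega)$ has a singular value decomposition
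$$S=\sum_is_i\,g_i\otimes h_i,\qquad s_i\ge0,\quad\|g_i\|=\|h_i\|=1,\quad\sum_is_i=\|S\|_1.\tag{5.3}$$
Its kernel is $S(z,w)=\sum_is_ig_i(z)\overline{h_i(w)}$.

**Corollary 5.2.** *For $R\ge1$ and $\epsilon>0$, there is a constant $C_{R,\epsilon}$ such that every finite-rank operator $S$ on $L^2_a(\Omega)$ satisfies*
$$\int_\Omega\|S\|_{z,R}\,dv(z)\le\epsilon\|S\|_1+C_{R,\epsilon}\int_\Omega|S(z,z)|\,dv(z).$$

*Proof.* By (5.3), the Cauchy-Schwarz inequality and (2.6),
$$\int_\Omega\|S\|_{z,R+1}\,dv(z)\le\sum_is_i\int_\Omega\ \sup_{D(z,R+1)}|g_i|\ \sup_{D(z,R+1)}|h_i|\ dv(z)\le C_R\|S\|_1.$$
Apply Lemma 5.1 with $\epsilon/C_R$ in place of $\epsilon$, integrate in $z$, and use (2.4). $\square$

## 6. The essential commutant of $\{T_f:f\in\mathrm{VO}_{\rm bdd}\}$

*Proof of Theorems 1.1(i) and 1.3.* By Corollary 3.3,
$$\overline{\{T_f:f\in L^\infty(\Omega)\}}\subset\mathcal T\subset\mathcal E.$$
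So let $X\in\mathcal E$ and $\epsilon>0$. Both theorems will follow if we find an $f\in L^\infty(\Omega)$ with $\|X-T_f\|\le2\epsilon$.

Take $R$ and $Y$ from Proposition 4.2. By (2.7) and Lemma 2.2, $\int|Y(z,w)|dv(w)\le C_R\|X\|$ for all $z$. For $S$ as in (5.3), we obtain
$$\begin{aligned}|\operatorname{tr}(XS)|=\Big|\sum_is_i\langle Xg_i,h_i\rangle\Big|
&\le\epsilon\|S\|_1+\Big|\iint Y(z,w)S(w,z)\,dv(w)\,dv(z)\Big|\\
&\le\epsilon\|S\|_1+C_R\|X\|\int_\Omega\|S\|_{z,R}\,dv(z).\end{aligned}$$
By Corollary 5.2, there is a number $\kappa$, independent of $S$, such that
$$|\operatorname{tr}(XS)|\le2\epsilon\|S\|_1+\kappa\int_\Omega|S(z,z)|\,dv(z)\tag{6.1}$$
for every finite-rank $S$.

Consider the following set of operators on $L^2_a(\Omega)$:
$$\mathcal S=\{T_f+B:\|f\|_\infty\le\kappa,\ \|B\|\le2\epsilon\}.$$
It is convex. It is also compact in the weak operator topology, since operator balls are compact and $f\mapsto T_f$ is continuous from the weak-$*$ topology. The continuous linear functionals for the weak operator topology are the maps $T\mapsto\operatorname{tr}(TS)$ with $S$ of finite rank.

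Since $\operatorname{tr}(T_fS)=\int f(z)S(z,z)\,dv(z)$, the right side of (6.1) is exactly
$$\sup_{T\in\mathcal S}\operatorname{Re}\operatorname{tr}(TS).$$
Thus no such functional strictly separates $X$ from $\mathcal S$. By the Hahn-Banach theorem, $X\in\mathcal S$. $\square$

## 7. The Berezin transform and compactness

*Proof of Theorem 1.2.* By (2.5),
$$|A(w,w)|=|\tilde A(w)|\,\|K_w\|^2\le C|\tilde A(w)|\,\delta(w)^{-n-1}.$$
For $R\ge1$, put $b_R(z)=\delta(z)^{n+1}\|A\|_{z,R}$. Apply Lemma 5.1 to the kernel of $A$. With (2.7) and Lemma 2.1, this gives
$$b_R(z)\le\epsilon C_R\|A\|+C_{R,\epsilon}\sup_{D(z,1)}|\tilde A|$$
for every $\epsilon>0$. Hence $b_R$ is bounded and tends to $0$ at $\partial\Omega$.

Since $A\in\mathcal T\subset\mathcal E$, Proposition 4.2 applies to $A$. Each operator $Y$ that it provides has a kernel that vanishes for $d(z,w)\ge R$ and satisfies $|Y(z,w)|\le b_R(z)\delta(z)^{-n-1}$, for some $R$. By Lemma 2.2, $Y$ is compact. So $AP$ is a norm limit of compact operators, and $A$ is compact. $\square$

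## 8. The essential commutant of the Toeplitz algebra

We now need the reverse of the inequality in (2.5). It is contained in Hörmander's boundary limit theorem [10, Theorem 3.5.1].

**Theorem 8.1.** *There is a $c>0$ such that $\|K_z\|^2\ge c\,\delta(z)^{-n-1}$ for all $z\in\Omega$.*

Define $e_z=\chi_{E_z}/(v(E_z)\|K_z\|)$. By (2.5), Lemma 2.1 and Theorem 8.1,
$$Pe_z=k_z,\qquad\|e_z\|\le C,\qquad e_z=0\ \text{ off }D(z,1).\tag{8.1}$$
In particular, $e_z$ and $k_z$ tend weakly to $0$ as $z\to\partial\Omega$.

**Lemma 8.2.** *If $f\in\mathrm{VO}_{\rm bdd}$, then $\|(T_f-f(z))k_z\|\to0$ as $z\to\partial\Omega$.*

*Proof.* We have
$$(T_f-f(z))k_z=P[M_f,P]e_z+P\big((f-f(z))e_z\big).$$
The first term tends to $0$ in norm by Proposition 3.2, and the second by (2.2) and (8.1). $\square$

The test operators in the next proof are those of [17] and [15, Section 10]. Here their membership in $\mathcal T$ follows from (8.1) and Theorem 1.1(i).

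**Proposition 8.3.** *If $A\in\mathrm{EssCom}(\mathcal T)$, then $\tilde A\in\mathrm{VO}_{\rm bdd}$.*

*Proof.* The function $\tilde A$ is bounded and continuous. Suppose that it is not in $\mathrm{VO}_{\rm bdd}$. Then there are $\epsilon>0$, $z_j\to\partial\Omega$ and $w_j$ such that
$$d(z_j,w_j)\le1,\qquad|\tilde A(w_j)-\tilde A(z_j)|\ge\epsilon.$$
The sequences $k_{z_j}$ and $k_{w_j}$ are weakly null. Passing to a subsequence, we may assume that the balls $D(z_j,2)$ are disjoint and that
$$|\langle k_{z_i},k_{z_j}\rangle|+|\langle k_{w_i},k_{w_j}\rangle|\le2^{-i-j}\qquad(i\ne j).\tag{8.2}$$

By (8.1), $W=\sum_je_{w_j}\otimes e_{z_j}$ is a bounded direct sum of rank-one operators on the spaces $L^2(D(z_j,2))$. For $f\in\mathrm{VO}_{\rm bdd}$, the commutator $[M_f,W]$ is a direct sum of finite-rank operators. The $j$-th has norm at most $C\sup_{D(z_j,2)}|f-f(z_j)|$, which tends to $0$. Thus $W\in\mathcal C$. By Corollary 3.3 and Theorem 1.1(i), its compression
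$$V=\sum_jk_{w_j}\otimes k_{z_j}$$
belongs to $\mathcal T$. Hence $[A,V]$ is compact.

By (8.2), $\|Vk_{z_j}-k_{w_j}\|\le2^{-j}$ and $\|V^*k_{w_j}-k_{z_j}\|\le2^{-j}$. Therefore
$$\tilde A(w_j)-\tilde A(z_j)=\langle[A,V]k_{z_j},k_{w_j}\rangle+o(1)\to0,$$
a contradiction. $\square$

*Proof of Theorem 1.1(ii).* The inclusion $\{T_f:f\in\mathrm{VO}_{\rm bdd}\}+\mathcal K\subset\mathrm{EssCom}(\mathcal T)$ follows from $\mathcal T\subset\mathcal E$.

Conversely, let $A\in\mathrm{EssCom}(\mathcal T)$. Then $A\in\mathcal E=\mathcal T$, and $f=\tilde A$ lies in $\mathrm{VO}_{\rm bdd}$ by Proposition 8.3. By Lemma 8.2, the Berezin transform of $A-T_f\in\mathcal T$ tends to $0$ at $\partial\Omega$. Theorem 1.2 shows that $A-T_f$ is compact. $\square$
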